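\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\overline{\mathrm M}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Aff}{\widehat{\mathfrak S}}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\GW}{D_{\mathrm{GW}}}
\newcommand{\CB}{D_{\mathrm{CB}}}

\title{A short proof of the GW $\equiv$ CB conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The GW $\equiv$ CB conjecture says that the divisors on $\M_{0,n}$ defined by
lines in a Grassmannian are the first Chern classes of critical level conformal
blocks bundles in type A. Chen, Gibney, Heller, Kalashnikov, Larson and Xu
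reduced it to $n=4$ and proved it under a ``column condition''. We give a
shorter proof that needs no such condition. On an F-curve, the degrees of both
divisors are given by the same coefficient of one explicit polynomial.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Fix $r,l\ge1$, $n\ge4$, and partitions
$\lambda^1,\dots,\lambda^n$, each with at most $r$ rows and $l$ columns, such
that
\begin{equation}\label{critical}
\sum_{i=1}^n|\lambda^i|=(r+1)(l+1).
\end{equation}
The $\lambda^i$ index Schubert classes $\sigma_{\lambda^i}$ on the Grassmannian
$X=\Gr(r,r+l)$. They are also dominant weights of $\sL_{r+1}$ at level $l$. So
they define two divisor classes on $\M_{0,n}$:
\[
\GW=\eta_*\prod_{i=1}^n \mathrm{ev}_i^*\sigma_{\lambda^i},
\qquad
\CB=c_1\bigl(\V(\sL_{r+1},\lambda^\bullet,l)\bigr).
\]
Here $\eta\colon\M_{0,n}(X,1)\to\M_{0,n}$ is the forgetful map from the space
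of degree one stable maps, and $\V$ is the bundle of coinvariants of \cite{TUY}.

\begin{theorem}\label{main}
For all such $r,l,n$ and $\lambda^\bullet$, we have $\GW=\CB$ in
$\operatorname{Pic}(\M_{0,n})$.
\end{theorem}

\subsection*{Previous results}
Belkale and Gibney proved the case $l=1$ and asked about the general case
\cite[Theorem 3.1, Question 3.3]{BG}. Chen, Gibney, Heller, Kalashnikov, Larson
and Xu \cite{C+} named the statement the GW $\equiv$ CB conjecture. Their two
main theorems are:
\begin{enumerate}
\item[(i)] the conjecture for $n=4$ implies the conjecture for all $n$;
\item[(ii)] the conjecture holds under the \emph{column condition}
$\sum_i\#\lambda^i\le 2(r+1)$, where $\#\lambda$ is the number of nonzero rows
of $\lambda$.
\end{enumerate}
They also obtained the transpose of (ii), and checked
$(r,l)=(2,2),\dots,(2,11),(3,3),(3,4)$ by computer. I know of no other proof of
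(ii), and of no earlier proof of the conjecture.

\subsection*{What is new}
Theorem \ref{main} is the whole conjecture, so it contains (i) and (ii). Its
proof is also simpler than that of (ii).

The proof in \cite{C+} reduces to $n=4$, splits off the first column of each
partition on both sides, and appeals to the case $l=1$. It uses Witten's
dictionary, the rim hook rule in quantum cohomology, vanishing and additivity
theorems for conformal blocks divisors, a factorization theorem for
Littlewood--Richardson coefficients, and a comparison of two bases of the
cohomology of a two-step flag variety.

We use none of these steps. We compute each side directly from general formulas,
which are stated where they are used. For $\GW$ these are the splitting axiom
and the push-forward formula for a Grassmann bundle. For $\CB$ they are
Fakhruddin's formula for $c_1$ and the Kac--Walton formula for ranks, both valid
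for every simple Lie algebra and every level.

The new idea is to read Fakhruddin's formula on an F-curve as a fourth
difference. The Casimir is a differential operator of order two, so the fourth
difference kills it. What remains is a correction from the affine Weyl group.
Under \eqref{critical} only a single reflection contributes to the correction,
and it gives the number of lines.

Comparing the divisors on F-curves follows \cite{BG,C+}. Counting lines on a
two-step flag variety follows \cite{BKT,C+} (see also \cite{BCX}); we include
the short argument.

\section{The common value}

Put
\[
k=r+1,\qquad N=r+l,\qquad \kappa=k+l=N+1,\qquad
\varepsilon=(-1)^{k(k-1)/2}.
\]
Thus $\varepsilon$ is the sign of the permutation that reverses $k$ letters. In
$\Z^k$ let $\rho=(k-1,\dots,1,0)$ and $|a|=\sum a_i$. We write $\one$ for a
vector with all entries $1$. We use $k$ variables
\[
t=(t_1,\dots,t_k)=(x,y,z),\qquad x=(x_1,\dots,x_{r-1}),
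\]
where $x$ is empty if $r=1$. For a polynomial $P(t)$, let $\langle P\rangle$ be
the coefficient of $(t_1\cdots t_k)^{N-1}$. Write
$\Delta(t)=\prod_{i<j}(t_i-t_j)$, and likewise for any other list of variables.
For a symmetric function $g$ put
\[
\nabla g=\frac{g(x,y)-g(x,z)}{y-z}.
\]
This is a polynomial, symmetric in $x$ and symmetric in $y,z$. For
$I\subseteq[n]=\{1,\dots,n\}$, let $f_I=\prod_{i\in I}s_{\lambda^i}$ be the
product of Schur functions.

Fix a decomposition $[n]=B_1\sqcup\dots\sqcup B_4$ into nonempty blocks. The
\emph{F-curve} $F\subseteq\M_{0,n}$ is obtained from a varying four-pointed
curve by attaching, at its $j$th point, a fixed curve that carries the markings
$B_j$. If $B_j$ is a singleton, nothing is attached. Set $g_j=f_{B_j}$ and
\[
\Phi=\Delta(x,y)\,\Delta(x,z)\,(y-z)^2\prod_{j=1}^4\nabla g_j .
\]

\begin{theorem}\label{value}
$\displaystyle
\GW\cdot F=\frac{\varepsilon\,\langle\Phi\rangle}{2\,(r-1)!}=\CB\cdot F$.
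\end{theorem}

A class in $\operatorname{Pic}(\M_{0,n})$ is determined by its degrees on
F-curves \cite{Keel}. So Theorem \ref{value} implies Theorem \ref{main}. The
next two sections prove its two equalities.

\section{The Gromov--Witten side}

Let $\gamma_j=\prod_{i\in B_j}\sigma_{\lambda^i}$, and write
$J_d(\alpha_1,\dots,\alpha_4)=\int_{\M_{0,4}(X,d)}\prod_j\mathrm{ev}_j^*\alpha_j$.
The splitting axiom \cite{KM}, in the form \cite[Proposition 2.2]{BG}, says that
\[
\GW\cdot F=\sum_{d_0+\dots+d_4=1}\ \sum_{\mu^1,\dots,\mu^4}
J_{d_0}(\sigma_{\mu^1},\dots,\sigma_{\mu^4})\prod_{j=1}^4 n_j(d_j,\mu^j).
\]
Here the $d_j$ are nonnegative, and $n_j(d,\mu)$ is the codimension zero part of
the degree $d$ Gromov--Witten class whose insertions are the
$\sigma_{\lambda^i}$, $i\in B_j$, and the Schubert class dual to $\sigma_\mu$.
Maps of degree zero are constant. Hence $J_0=0$, and $n_j(0,\mu)$ is the
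coefficient of $\sigma_\mu$ in $\gamma_j$ (by convention if $|B_j|=1$).
Therefore $\GW\cdot F=J_1(\gamma_1,\dots,\gamma_4)$.

Let $U,V,W$ denote subspaces of $\C^N$ of dimensions $r-1,r,r+1$, and also the
corresponding tautological bundles. The variety of lines in $X$ is
$Y=\{U\subset W\}$. The universal line is $Z=\{U\subset V\subset W\}$, with maps
$q\colon Z\to Y$ and $\mathrm{ev}\colon Z\to X$. Lines with four distinct marked
points form a dense open subset of $\M_{0,4}(X,1)$ \cite{FP}, and also of
$Z\times_YZ\times_YZ\times_YZ$. So the fundamental classes of these two spaces
have the same push-forward to $X^4$, and
\[
\GW\cdot F=\int_Y\prod_{j=1}^4 q_*\mathrm{ev}^*\gamma_j .
\]

We recall the push-forward formula for a Grassmann bundle
$\pi\colon\Gr(s,E)\to B$, where $E$ has rank $e$ \cite{Br,Tu}. Let $E'$ be the
tautological subbundle. Let $u_1,\dots,u_s$ be the Chern roots of $(E')^*$, and
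$u_{s+1},\dots,u_e$ those of $(E/E')^*$. If the polynomial $G$ is symmetric in
each of these two groups, then
\begin{equation}\label{gysin}
\pi_*G=\frac1{s!\,(e-s)!}\sum_{\tau\in\Sym_e}
\tau\left(\frac{G}{\prod_{i\le s<j}(u_i-u_j)}\right).
\end{equation}
Take $x$, $y$, $z$ to be the Chern roots of $U^*$, $(V/U)^*$, $(W/V)^*$. Then
$\mathrm{ev}^*\gamma_j=g_j(x,y)$. Formula \eqref{gysin} for $Z=\Gr(1,W/U)$ gives
$q_*\mathrm{ev}^*\gamma_j=\nabla g_j$. Thus
\begin{equation}\label{lines}
\GW\cdot F=\int_YG,\qquad\text{where } G=\prod_{j=1}^4\nabla g_j .
\end{equation}

On $\Gr(k,N)$ the Chern roots of $W^*$ are $t_1,\dots,t_k$, and for symmetric
$P$ we have the well-known formula
\begin{equation}\label{grass}
\int_{\Gr(k,N)}P=\frac{\varepsilon}{k!}\,\langle\Delta(t)^2P\rangle .
\end{equation}
To check it, take $P=s_\nu$ and multiply the alternants
$\Delta s_\nu=\sum_\tau\operatorname{sgn}(\tau)t^{\tau(\nu+\rho)}$ and
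$\Delta=\sum_\tau\operatorname{sgn}(\tau)t^{\tau\rho}$. The coefficient
$\langle\Delta^2s_\nu\rangle$ vanishes unless $\nu+\rho=(N-1,\dots,N-k)$, that
is, unless $s_\nu$ is the point class. In that case it is $\varepsilon\,k!$.

Now apply \eqref{gysin} to $Y=\Gr(r-1,W)\to\Gr(k,N)$. The denominator is
$R=\prod_i(x_i-y)(x_i-z)$. Since $\Delta(t)=\Delta(x)R\cdot(y-z)$ and
$\Delta(x,y)\Delta(x,z)=\Delta(x)^2R$, we have $\Delta(t)^2G/R=\Phi$. So
\eqref{lines} and \eqref{grass} give
\[
\GW\cdot F=\frac{\varepsilon}{k!}\cdot\frac1{2\,(r-1)!}
\sum_{\tau\in\Sym_k}\langle\tau\Phi\rangle
=\frac{\varepsilon\,\langle\Phi\rangle}{2\,(r-1)!}.
\]
This is the first equality of Theorem \ref{value}.

\section{The conformal blocks side}

\subsection*{Two standard formulas}
The weight lattice of $\sL_k$ is $\Z^k/\Z\one$, and the root lattice is
$Q=\{\xi\in\Z^k:|\xi|=0\}$. The affine Weyl group $\Aff=\Sym_k\ltimes\kappa Q$
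acts on $\Z^k$. It acts freely on the vectors whose entries are distinct modulo
$\kappa$, and each orbit of such vectors has exactly one point in the alcove
\[
\A=\{a\in\Z^k: a_1>\dots>a_k>a_1-\kappa\}.
\]
The dominant weights $\mu$ at level $l$ are those with
$\mu+\rho\in\A/\Z\one$. Define
\[
h(a)=\frac1{2\kappa}\Bigl(\sum_ia_i^2-\frac{|a|^2}{k}\Bigr)-h_0 ,
\]
with the constant $h_0$ chosen so that $h(\rho)=0$. Then $h(\mu+\rho)$ is the
Casimir eigenvalue of $\mu$ divided by $2\kappa$. It is the same for $\mu$ and
for the dual weight $\mu^*$.

For $I\subseteq[n]$ let $M_I(\mu)$ be the multiplicity of $\mu$ in the level $l$
fusion product of the $\lambda^i$, $i\in I$. Equivalently, it is the dimension
of the space of coinvariants on $\mathbb P^1$ for these weights together with
$\mu^*$. Summing over the dominant weights at level $l$, put
\[
w(I)=\sum_\mu h(\mu+\rho)\,M_I(\mu)\,M_{I^c}(\mu^*).
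\]
Note that $w(I)=w(I^c)$ and $w(\emptyset)=0$. \emph{Fakhruddin's formula}
\cite[\S3]{Fak}, in the form given in \cite{Muk} and \cite[Theorem 1]{MOPPZ}, is
\begin{equation}\label{fak}
\CB=\sum_{i=1}^n w(\{i\})\,\psi_i-\sum_{\{I,I^c\}}w(I)\,\delta_I .
\end{equation}
The $\psi_i$ are the cotangent classes, and the last sum runs over the boundary
divisors $\delta_I=\delta_{I^c}$, where $2\le|I|\le n-2$.

Next write
\[
P_I=\Delta(t)f_I(t)=\sum_{a\in\Z^k}p_I(a)\,t^a,
\qquad
p_I[a]=\sum_{\xi\in Q}p_I(a+\kappa\xi).
\]
Both $p_I(a)$ and $p_I[a]$ are antisymmetric in $a$. In particular, $p_I(a)=0$
unless the entries of $a$ are distinct and nonnegative. Each $P_I$ is
homogeneous, and \eqref{critical} says that
\begin{equation}\label{degree}
\deg P_I+\deg P_{I^c}=k(k-1)+k(l+1)=k\kappa .
\end{equation}
The \emph{Kac--Walton formula} (\cite{Kac,Wal}; see \cite{Bea,Tel} for proofs)
says that
\begin{equation}\label{kw}
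M_I(\mu)=p_I[a]\quad\text{if $a\in\A$ represents $\mu+\rho$ and
$|a|=\deg P_I$,}
\end{equation}
and that $M_I(\mu)=0$ if there is no such $a$. This is the usual alternating sum
of tensor product multiplicities over $\Aff$, because $p_I(\nu+\rho)$ is the
coefficient of $s_\nu(t)$ in $f_I(t)$.

\subsection*{Step 1. The degree is a fourth difference}
The intersection numbers with $F$ are standard (see \cite{KMc}). We have
$\psi_i\cdot F=1$ if $\{i\}$ is a block, and $0$ otherwise. We have
$\delta_I\cdot F=1$ if $I$ is a union of two blocks, $-1$ if $I$ or $I^c$ is a
block, and $0$ otherwise. For $S\subseteq\{1,2,3,4\}$ put
$B_S=\bigcup_{j\in S}B_j$. By \eqref{fak}, and since $w(I)=w(I^c)$ and
$w(\emptyset)=0$,
\begin{equation}\label{fourth}
\CB\cdot F=\sum_{j=1}^4w(B_j)-\sum_{j=2}^4w(B_1\cup B_j)
=-\frac12\sum_{S}(-1)^{|S|}\,w(B_S).
\end{equation}

\subsection*{Step 2. Unfolding the alcove}
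If $a\in\A$ represents $\mu+\rho$, then $(\kappa-a_k,\dots,\kappa-a_1)\in\A$
represents $\mu^*+\rho$, and its entries sum to $k\kappa-|a|$. So \eqref{degree}
and \eqref{kw} give
\[
w(I)=\varepsilon\sum_{a\in\A}h(a)\,p_I[a]\,p_{I^c}[\kappa\one-a].
\]
Let $\bar h(a)=\min_{\xi\in Q}h(a+\kappa\xi)$. This function is
$\Aff$-invariant, and
\begin{equation}\label{min}
\bar h(a)=h(a)\quad\text{if the entries of $a$ lie in a closed interval of
length $\kappa$.}
\end{equation}
Indeed, if $\theta$ is the midpoint of the interval and $\xi\in Q$, then
\[
h(a+\kappa\xi)-h(a)=\sum_i\Bigl((a_i-\theta)\xi_i+\frac\kappa2\,\xi_i^2\Bigr)\ge0 .
\]
In particular, we may replace $h$ by $\bar h$ in the sum over $\A$. The summand
is then $\Aff$-invariant. It vanishes if two entries of $a$ are congruent modulo
$\kappa$, since swapping them preserves $a+\kappa Q$ and changes the sign of
$p_I[a]$. Every other orbit meets $\A$ once and consists of $k!$ cosets of
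$\kappa Q$. Hence
\[
w(I)=\frac{\varepsilon}{k!}\sum_{a\in\Z^k/\kappa Q}
\bar h(a)\,p_I[a]\,p_{I^c}[\kappa\one-a]
=\frac{\varepsilon}{k!}\sum_{a+b\in\kappa\Z^k}\bar h(a)\,p_I(a)\,p_{I^c}(b).
\]
The last sum is over pairs $a,b\in\Z^k$. Its nonzero terms have $|a+b|=k\kappa$
by \eqref{degree}, so for them the conditions $a+b\in\kappa\one+\kappa Q$ and
$a+b\in\kappa\Z^k$ agree. We conclude that $w=\frac{\varepsilon}{k!}(u-v)$,
where
\[
u(I)=\sum_{a+b\in\kappa\Z^k}h(a)\,p_I(a)\,p_{I^c}(b),\qquad
v(I)=\sum_{a+b\in\kappa\Z^k}\bigl(h(a)-\bar h(a)\bigr)\,p_I(a)\,p_{I^c}(b).
\]

\subsection*{Step 3. The fourth difference of $u$ is zero}
Let $H=h\bigl(t_1\frac{\partial}{\partial t_1},\dots,
t_k\frac{\partial}{\partial t_k}\bigr)$. This is a differential operator of
order two, and $Ht^a=h(a)t^a$. So $u(I)$ is the sum of the coefficients of the
monomials $t^e$, $e\in\kappa\Z^k$, in $P_{I^c}\,H(P_I)$. Regard $g_j=g_j(t)$ as
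a multiplication operator, and write $\Delta=\Delta(t)$. Then
\[
\sum_S(-1)^{|S|}P_{B_S^c}\,H(P_{B_S})
=\Delta\cdot[g_1,[g_2,[g_3,[g_4,H]]]](\Delta)=0,
\]
because each commutator with a function lowers the order of a differential
operator. Therefore
\begin{equation}\label{u}
\sum_S(-1)^{|S|}u(B_S)=0 .
\end{equation}

\subsection*{Step 4. The fourth difference of $v$}
Consider a nonzero term $(a,b)$ of $v(I)$. The $k$ entries of $a+b$ are
nonnegative multiples of $\kappa$, and their sum is $k\kappa$. At most one of
them is zero, since at most one entry of $a$ is zero. At least one exceeds
$\kappa$, since otherwise $a\in[0,\kappa]^k$ and the term vanishes by
\eqref{min}. So $a+b$ is one of the $k(k-1)$ rearrangements of
$(\kappa,\dots,\kappa,2\kappa,0)$.

A term is unchanged when $a$ and $b$ are permuted simultaneously, so all
rearrangements contribute equally. For the one just written we have
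\[
a=(c,\ \kappa+m,\ 0),\qquad b=(\kappa\one-c,\ \kappa-m,\ 0),\qquad
c\in[0,\kappa]^{r-1},\quad 1\le m\le\kappa .
\]
For any such $a$, the vector $(c,m,\kappa)$ lies in $a+\kappa Q$ and in
$[0,\kappa]^k$. By \eqref{min},
\[
h(a)-\bar h(a)=h(c,\kappa+m,0)-h(c,m,\kappa)
=\frac{(\kappa+m)^2-m^2-\kappa^2}{2\kappa}=m .
\]
Hence
\[
v(I)=k(k-1)\sum_{m\ge1}m\sum_{c\in\Z^{r-1}}
p_I(c,\kappa+m,0)\;p_{I^c}(\kappa\one-c,\kappa-m,0).
\]

Put $\mathbf x=x_1\cdots x_{r-1}$. The inner sum is the coefficient of
$\mathbf x^\kappa y^{\kappa+m}z^{\kappa-m}$ in
\[
P_I(x,y,0)\,P_{I^c}(x,z,0)
=\mathbf x^2yz\,\Delta(x,y)\,\Delta(x,z)\,f_I(x,y)\,f_{I^c}(x,z).
\]
The sum of these polynomials over $I=B_S$, with signs $(-1)^{|S|}$, is
\[
\mathbf x^2yz\,\Delta(x,y)\,\Delta(x,z)\prod_{j=1}^4\bigl(g_j(x,z)-g_j(x,y)\bigr)
=\mathbf x^2\,(y^3z-2y^2z^2+yz^3)\,\Phi .
\]
Let $\varphi_m$ be the coefficient of $\mathbf x^{N-1}y^{N-1+m}z^{N-1-m}$ in
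$\Phi$. Then $\varphi_0=\langle\Phi\rangle$, and $\varphi_m=0$ for $m\ge N$.
Since $\kappa-2=N-1$, we obtain a telescoping sum:
\begin{equation}\label{v}
\sum_S(-1)^{|S|}v(B_S)
=k(k-1)\sum_{m\ge1}m\,(\varphi_{m-1}-2\varphi_m+\varphi_{m+1})
=k(k-1)\,\langle\Phi\rangle .
\end{equation}

Finally, substitute $w=\frac{\varepsilon}{k!}(u-v)$ in \eqref{fourth}, and use
\eqref{u} and \eqref{v}:
\[
\CB\cdot F=\frac12\cdot\frac{\varepsilon}{k!}\cdot k(k-1)\,\langle\Phi\rangle
=\frac{\varepsilon\,\langle\Phi\rangle}{2\,(r-1)!}.
\]
This proves Theorem \ref{value}, and with it Theorem \ref{main}. \qed

\begin{remark}
The vanishing statement and the product formula that accompany (ii) in \cite{C+}
can be read off from \eqref{lines}. Let $e_j=\sum_{i\in B_j}\#\lambda^i$, and
let $\beta^i$ be $\lambda^i$ with its first column removed. If some $e_j=0$,
then $\nabla g_j=0$ and both degrees vanish, so assume all $e_j\ge1$. The
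identity $s_\lambda(x,y)=\sum_{m\le\#\lambda}(-z)^ms_{\lambda/(1^m)}(t)$ writes
$\nabla g_j$ as a symmetric polynomial in $y,z$ with coefficients pulled back
from $\Gr(k,N)$:
\[
\nabla g_j=s_{(e_j-1)}(-y,-z)\prod_{i\in B_j}s_{\beta^i}(t)
+(\text{terms of lower degree in }y,z).
\]
The fibre $\Gr(r-1,r+1)$ of $Y\to\Gr(k,N)$ has dimension $2(r+1)-4$, and
$s_{(m)}(-y,-z)$ restricts to $\sigma_{(1^m)}$ on it. So if
$\sum_i\#\lambda^i<2(r+1)$, both divisors are zero. If
$\sum_i\#\lambda^i=2(r+1)$, only the leading terms survive the push-forward, and
\[
\GW\cdot F=\CB\cdot F=
\int_{\Gr(r-1,r+1)}\prod_{j=1}^4\sigma_{(1^{e_j-1})}\;\cdot
\int_{\Gr(r+1,r+l)}\prod_{i=1}^n\sigma_{\beta^i}.
\]
\end{remark}

\end{document}
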